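\documentclass{article}
\usepackage{fullpage, amsmath, amssymb, amsthm}
\usepackage{xspace}
\newcommand{\Patrascu}{P{\u a}tra{\c s}cu\xspace}
\newcommand{\Fam}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Long Answers and Long Queries in the Cell Probe Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial cell probe lower bounds are known for matrix-vector multiplication, where both the queries and the answers are long. We study these two features separately.

We first show that lengthening the answers by bundling instances together removes all hardness. Take \emph{any} static problem on $n$ bits with polynomially many queries, explicit or not. Polynomially many independent instances can be stored in $n^{1+\varepsilon}$ bits each, so that a query is answered on all of them by reading $1+o(1)$ bits per instance. Consequently the batched form of \Patrascu's Multiphase Conjecture fails in the cell probe model, for all exponents and all predicates.

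We then show that long numbers make a basic graph problem as hard as possible, up to a logarithmic factor. Maintaining the cost of a minimum cost maximum flow under edge insertions takes $\Omega(m/\lg m)$ amortized probes per operation when cells have at least $m$ bits and every number fits in a cell. This bound is unconditional and allows randomization.

The Multiphase Conjecture for a single instance and logarithmic cells remains open.
\end{abstract}

\section{Introduction}

Almost all polynomial lower bounds for dynamic problems are conditional. Clifford, Gr\o nlund and Larsen~\cite{CGL} asked how much of this hardness can be proved outright, and obtained bounds for two central problems: the Multiphase Problem of \Patrascu~\cite{Pat} and online matrix-vector multiplication. Their question has become more pressing. The original evidence for the hardness of the Multiphase Problem was the 3SUM hypothesis, which has now been refuted~\cite{AVW}.

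The matrix-vector bounds of~\cite{CGL} are polynomial, and the operations in that problem have long descriptions as well as long answers. This suggests two ways to reach other problems. One is to lengthen the answers, by asking the same question about many independent instances, and to hope for a direct sum theorem. The other is to find natural problems in which a single number acts as a long query. We prove that the first approach fails for every problem, and that the second succeeds for minimum cost flow.

We fall short of the main goal of the area. We prove no polynomial lower bound for operations of $O(\lg n)$ bits, and we do not settle the Multiphase Conjecture itself.

\subsection*{Cell probe model}

In Yao's model~\cite{Yao}, memory is an array of $w$-bit cells with $w$-bit addresses. An operation is charged one unit for each cell that it reads or writes, and all other computation is free. We assume throughout that $w$ is large enough to address the memory in use. A static data structure is built once and its queries only read. It is \emph{non-adaptive} if the cells probed depend on the query alone. A dynamic data structure starts from all-zero memory. It has expected amortized time $\tau$ if every fixed sequence of $u$ operations makes at most $u\tau$ probes in expectation. We write $[n]=\{1,\dots,n\}$.

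\subsection*{Previous cell probe bounds}

By counting, most static problems require either a table of nearly all the answers or a query that reads nearly all the input~\cite{Mil93}. For explicit problems, the highest known bounds are proportional to the length of a query. They come from cell sampling~\cite{PTW,Lar}.

For dynamic problems with $O(\lg n)$-bit operations, the known bounds stop at about $\lg^2 n$~\cite{Lar12}. Decision problems reached $\tilde\Omega(\lg^{1.5}n)$ in~\cite{LWY}. Ko recently raised this to $\Omega((\lg n/\lg\lg n)^2)$~\cite{Ko1}, including for the Multiphase Problem~\cite{Ko2}. Polynomial bounds for that problem are known under restrictions on adaptivity~\cite{BL,KW}, or for the update time when queries are very fast~\cite{CGL}. In the other direction, Boolean matrix-vector multiplication needs only $\tilde O(n^{3/2})$ probes~\cite{LW,CKL}.

More is known when a cell holds a long number. Polynomial bounds then hold for polynomial evaluation~\cite{Mil95}, for matrix-vector multiplication and related algebraic problems~\cite{FHM,CGL}, and for access to grammar-compressed strings~\cite{VY}.

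\subsection{Our Results}

\paragraph{Arbitrary static problems.}
A static problem is a function $f:\{0,1\}^n\times[m]\to\{0,1\}$, where $f(x,q)$ is the answer to query $q$ on data $x$. In its \emph{$K$-fold version} we store $x_1,\dots,x_K$, and query $q$ must return $f(x_1,q),\dots,f(x_K,q)$. The two obvious solutions store $m$ bits per instance or read $n$ bits per instance. For one instance of a random problem, nothing much better exists.

In Section~\ref{sec:batch} we show that for every $f$ with $m=n^{O(1)}$, a polynomial value of $K$ allows us to store $n^{1+\varepsilon}$ bits and read $1+o(1)$ bits per instance. Thus the space is close to the size of the input and the query time is asymptotically the size of the output.

A second consequence concerns problems that are applied bitwise to $n$ words, so that an answer fills exactly one word. With polynomially long words, every such problem can be solved with $O(\sqrt m\,n^{1/2+\varepsilon})$ cells and $O(n^{1/2+\varepsilon})$ probes.

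The construction borrows from coding theory. Storing parities whose unwanted terms are cancelled by side information is the idea behind coded caching~\cite{MN} and zigzag codes~\cite{TWB}. We index the parities by subsets as in~\cite{MN,SZG}. Shanmugam, Tulino and Dimakis~\cite{STD} obtained caching schemes of polynomial size from the Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov~\cite{AMS}. Our side information is a small set of raw instances, from which the answers to all other queries on those instances can be recomputed. To make the space almost linear, the number of parities per instance must nearly equal the inverse density of this set. We achieve that using designs as in~\cite{NW}. Savings from evaluating an arbitrary function many times go back to Uhlig's theorem for circuits~\cite{Uhl}.

\paragraph{\Patrascu's Multiphase Problem.}
This problem receives sets $X_1,\dots,X_k\subseteq[n]$ in Phase I, a set $Y\subseteq[n]$ in Phase II, and an index $i$ in Phase III, where it must decide whether $X_i\cap Y$ is empty. Suppose the phases take time $O(kn\tau)$, $O(n\tau)$ and $O(\tau)$. \Patrascu conjectured that $\tau=\Omega(n^\delta)$ when $k=n^\gamma$, for some constants $\gamma>1$ and $\delta>0$.

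We let Phase II receive polynomially many sets, all of which are tested against $X_i$ in Phase III. We show that the cell probe cost per set then drops to $\tau=n^\varepsilon$, for every $\gamma$ and every $\varepsilon>0$. Disjointness may be replaced by any predicate whatsoever. This differs from the savings of Alman and Vassilevska Williams~\cite{AVW}, which use the algebra of inner products. On the other hand, their algorithms are efficient on a RAM, while we use free computation and need the index $i$ to be common to the batch.

\paragraph{Dynamic minimum cost flow.}
Maintain a directed multigraph with terminals $s$ and $t$ under
\begin{itemize}
\item insertions of an edge with a non-negative integer capacity and cost;
\item queries for the minimum cost of a maximum $s$-$t$ flow.
\end{itemize}
There are at most $m$ edges, and every capacity, cost and answer fits in one cell. In Section~\ref{sec:flow} we prove a lower bound of
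$$\Omega\left(\frac{\min\{m,w\}}{\lg \min\{m,w\}}\right)$$
probes per operation. Reading the whole graph takes $O(m)$ probes, so for $w\ge m$ this is tight up to a factor $\lg m$. In particular, no word-RAM algorithm that works for all word sizes takes time $O(m^{1-\varepsilon})$ per operation.

The proof applies the encoding argument of~\cite{CGL} to a network of the type introduced by Zadeh~\cite{Zad}, in the form used by Disser and Skutella~\cite{DS}. As with the large fields of~\cite{CGL}, the long numbers are essential to the argument.

\section{Batch Bounds for Static Problems and the Multiphase Problem}
\label{sec:batch}

Throughout this section, $\gamma\ge1$ and $0<\varepsilon\le1$ are arbitrary constants, $C$ denotes a sufficiently large constant depending only on them, and $n$ is sufficiently large.

\begin{theorem}
\label{thm:batch}
Let $f:\{0,1\}^n\times[m]\to\{0,1\}$ be any function with $m\le n^\gamma$, and let $K\ge wn^C$. The $K$-fold version of $f$ has a deterministic non-adaptive data structure that uses at most $Kn^{1+\varepsilon}/w$ cells and answers every query with $(1+o(1))K/w$ probes.
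\end{theorem}

The proof rests on a combinatorial lemma that does not mention $f$. Each set $E_j$ lists the answers that are added together in one parity bit, and $D_q$ lists the instances that query $q$ reads in full.

\begin{lemma}
\label{lem:parity}
For all sufficiently large $\rho$ and all $m\le\rho^\gamma$, there are an integer $K_0\le\rho^{O(1)}$, sets $E_1,\dots,E_s\subseteq[K_0]\times[m]$ and sets $D_1,\dots,D_m\subseteq[K_0]$ such that:
\begin{enumerate}
\item $s\le\rho^{1+\varepsilon}K_0$.
\item $|D_q|\le K_0/\rho$ for every $q$.
\item Every pair $(z,q)\in[K_0]\times[m]$ lies in a set $E_j$ all of whose other pairs $(z',q')$ have $z'\in D_q$.
\end{enumerate}
\end{lemma}

We prove the lemma in Section~\ref{sec:parity}. Given a function $f$ and a group of instances $x_1,\dots,x_{K_0}$, define the \emph{parities}
$$P_j=\bigoplus_{(z,q)\in E_j}f(x_z,q),\qquad j=1,\dots,s.$$
If $E_j$ is the set that property 3 provides for $(z,q)$, then
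\begin{equation}
\label{eq:decode}
f(x_z,q)=P_j\oplus\bigoplus_{(z',q')\in E_j\setminus\{(z,q)\}}f(x_{z'},q').
\end{equation}
The right-hand side is determined by the single bit $P_j$ and the instances indexed by $D_q$.

\begin{proof}[Proof (of Theorem~\ref{thm:batch})]
Apply Lemma~\ref{lem:parity} with $\rho=n^{1+\varepsilon/4}$ and with $\varepsilon/4$ in place of $\varepsilon$. Represent a group of $K_0$ instances by the instances themselves followed by their parities. Since $(1+\varepsilon/4)^2<1+\varepsilon$, this string has
$$nK_0+s=o(n^{1+\varepsilon}K_0)$$
bits. To answer $q$, read the instances in $D_q$ and one parity for each $z$, and apply~\eqref{eq:decode}. The positions read depend only on $q$, and their number is at most
$$K_0+n|D_q|\le(1+n^{-\varepsilon/4})K_0.$$

Now pad $K$ with dummy instances to a multiple of $wK_0$. For large $C$ this changes $K$ by a factor $1+o(1)$. Take the groups $w$ at a time, and put the bits that occupy the same position in their $w$ strings into one cell. Each probe then serves $w$ groups, which gives both bounds.
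\end{proof}

Some polynomial lower bound on $K$ is needed, as the counting argument of~\cite{Mil93} shows. Let $m=n^3$ and $K\le n$, and suppose that $f$ has a deterministic data structure that stores $Kn^2$ bits and reads at most $n/2$ bits per query. The decision trees of all the queries can be described in $O(n^42^{n/2})$ bits. Cover $\{0,1\}^n$ by $\lceil 2^n/K\rceil$ batches and write down the memory for each. This determines $f$ using $(1+o(1))n^22^n$ bits, whereas there are $2^{n^32^n}$ functions. So most functions have no such data structure.

We turn to the Multiphase Problem. Fix any predicate $P$ on pairs of subsets of $[n]$. In the \emph{$K$-fold Multiphase Problem for $P$}, Phase II receives $Y_1,\dots,Y_K$ and Phase III must return $P(X_i,Y_z)$ for all $z\in[K]$.

\begin{theorem}
\label{thm:multi}
Let $k\le n^\gamma$ and $K\ge wn^C$. For every predicate $P$, the $K$-fold Multiphase Problem has a deterministic data structure making $\lceil kn/w\rceil$ probes in Phase I, $O(Kn^{1+\varepsilon}/w)$ probes in Phase II and $(1+o(1))K/w$ probes in Phase III.
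\end{theorem}

\begin{proof}
Phase I writes down the sets $X_i$ as bit vectors. Each later phase begins by reading all of them, which takes $o(K/w)$ probes when $C>\gamma+1$. Both phases then know the function $f(Y,i)=P(X_i,Y)$. Phase II writes the data structure of Theorem~\ref{thm:batch} for this function and the instances $Y_1,\dots,Y_K$. Phase III queries it.
\end{proof}

In Theorem~\ref{thm:batch} an answer occupies many cells. We next consider $K=w$, where the data consists of $n$ words, $f$ is applied in each bit position, and an answer is one word.

\begin{theorem}
\label{thm:word}
Let $f:\{0,1\}^n\times[m]\to\{0,1\}$ be any function with $m\le n^\gamma$, and let $w\ge n^C$. The $w$-fold version of $f$ has a deterministic non-adaptive data structure with $O(\sqrt m\,n^{1/2+\varepsilon})$ cells and query time $O(n^{1/2+\varepsilon})$.
\end{theorem}

\begin{proof}
Let $m'=\lceil\sqrt m\,\rceil$. After adding dummy queries, write a query as a pair $(q_1,q_2)\in[m']^2$. Apply Lemma~\ref{lem:parity} with $\rho=\sqrt n$ and $m'\le\rho^{\gamma+1}$ queries. Divide the instances into groups of $K_0$. Including padding, there are at most $2w$ instances. We store two kinds of table.
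\begin{enumerate}
\item For each $q_1$, a table with the parities of every group for the function $(x,q_2)\mapsto f(x,(q_1,q_2))$. It has at most $2w\rho^{1+\varepsilon}$ bits.
\item For each $q_2$, a table with the instances indexed by $D_{q_2}$ in every group. It has at most $2wn/\rho$ bits.
\end{enumerate}
There are $2m'$ tables of $O(n^{1/2+\varepsilon})$ cells each. The query $(q_1,q_2)$ reads its two tables in full and applies~\eqref{eq:decode}. This works because $D_{q_2}$ does not depend on the function, and hence not on $q_1$.
\end{proof}

\subsection{Choosing the Parities (Proof of Lemma~\ref{lem:parity})}
\label{sec:parity}

We name each instance by a sparse set and each query by a small set. The answer to a query on an instance goes into the parity named by the union of the two sets. Any other instance in that parity will have a name containing almost all of the query's set, and such names are rare.

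\paragraph{Parameters.}
Let $\eta=\varepsilon/10$ and $B=2^{\lceil20/\varepsilon\rceil}$. Let $L$ be a multiple of $B$ with $L^\eta\ge2B^\gamma$. These are constants. Put
$$h=\left\lceil\frac{(1+\varepsilon/2)\lg\rho}{\lg B}\right\rceil,\qquad d=Lh,\qquad a=d/B.$$
Then
\begin{equation}
\label{eq:param}
\rho^{1+\varepsilon/2}\le B^h\le B\rho^{1+\varepsilon/2},\qquad 2^h\le2\rho^{3\varepsilon/40}.
\end{equation}
Our ground set is $G=[h]\times[L]$, of size $d$. Let $\mathcal Z$ be the family of its $a$-element subsets, and let $K_0=|\mathcal Z|\le2^d=\rho^{O(1)}$.

\paragraph{Names for the queries.}
A word in $[L]^h$ agrees in more than $\eta h$ positions with at most $2^hL^{(1-\eta)h}$ words. A greedy choice therefore finds at least $(L^\eta/2)^h\ge B^{\gamma h}\ge m$ words, any two of which agree in at most $\eta h$ positions. Viewing words as subsets of $G$, we obtain sets $V_1,\dots,V_m$ with
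\begin{equation}
\label{eq:design}
|V_q|=h,\qquad |V_q\cap V_{q'}|\le\eta h\quad\text{for }q\ne q'.
\end{equation}

\paragraph{Three estimates.}
The number of subsets of $G$ with $a+h$ elements is
\begin{equation}
\label{eq:cells}
\binom d{a+h}=K_0\prod_{i=1}^h\frac{d-a-i+1}{a+i}\le B^hK_0.
\end{equation}
Now let $Z$ be uniform in $\mathcal Z$. Since $a\le d/4\le(d-h)/2$,
\begin{equation}
\label{eq:disjoint}
\Pr[Z\cap V_q=\emptyset]=\prod_{i=0}^{h-1}\left(1-\frac a{d-i}\right)\ge2^{-h}.
\end{equation}
The set $Z$ contains a fixed set $T$ with probability at most $(a/d)^{|T|}$. A union bound over $T\subseteq V_q$ gives
\begin{equation}
\label{eq:heavy}
\Pr\big[|Z\cap V_q|\ge(1-\eta)h\big]\le2^hB^{-(1-\eta)h}.
\end{equation}

\paragraph{Names for the instances.}
Let $R=\lceil2^h\ln(mK_0)\rceil+1=O(2^h\lg\rho)$, and choose independent uniform bijections $\pi_1,\dots,\pi_R:[K_0]\to\mathcal Z$. Fix $(z,q)$. By~\eqref{eq:disjoint}, the probability that $\pi_r(z)$ meets $V_q$ for every $r$ is at most $\exp(-R2^{-h})<1/(mK_0)$. We can therefore fix the bijections so that every pair $(z,q)$ has some $r$ with $\pi_r(z)\cap V_q=\emptyset$.

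For each $r\in[R]$ and each $U\subseteq G$ of size $a+h$, define
$$E_{r,U}=\big\{\,(\pi_r^{-1}(U\setminus V_q),\,q)\ :\ q\in[m],\ V_q\subseteq U\,\big\}.$$
For each $q$, define
$$D_q=\big\{\,z\ :\ |\pi_r(z)\cap V_q|\ge(1-\eta)h\text{ for some }r\,\big\}.$$

\paragraph{Analysis.}
By~\eqref{eq:param} and~\eqref{eq:cells}, the number of sets $E_{r,U}$ is at most
$$RB^hK_0=O(\rho^{1+23\varepsilon/40}\lg\rho)\,K_0\le\rho^{1+\varepsilon}K_0.$$
This is property 1. Next, $(1-\eta)(1+\varepsilon/2)\ge1+7\varepsilon/20$. Hence~\eqref{eq:param} and~\eqref{eq:heavy} give
$$\frac{|D_q|}{K_0}\le R\,2^hB^{-(1-\eta)h}=O\big(\rho^{3\varepsilon/20}\lg\rho\cdot\rho^{-1-7\varepsilon/20}\big)\le\frac1\rho,$$
which is property 2.

For property 3, take $(z,q)$, choose $r$ with $\pi_r(z)\cap V_q=\emptyset$, and let $U=\pi_r(z)\cup V_q$. Then $(z,q)\in E_{r,U}$. Each query occurs at most once in $E_{r,U}$, so any other pair $(z',q')$ in this set has $q'\ne q$. Moreover
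$$\pi_r(z')=U\setminus V_{q'}\supseteq V_q\setminus V_{q'}.$$
By~\eqref{eq:design}, the last set has at least $(1-\eta)h$ elements. Thus $z'\in D_q$, and Lemma~\ref{lem:parity} follows.

\section{Dynamic Minimum Cost Flow}
\label{sec:flow}

\begin{theorem}
\label{thm:flow}
Consider a randomized cell probe data structure for minimum cost maximum flow under at most $m$ edge insertions, where all numbers fit in one $w$-bit cell. Suppose that on every fixed sequence of operations, each answer is correct with probability at least $2/3$. Then its expected amortized time is
$$\tau=\Omega\left(\frac{\min\{m,w\}}{\lg\min\{m,w\}}\right).$$
\end{theorem}

Let $k=\lfloor\min\{m,w\}/8\rfloor$, which we may take to be large, and let $b=\lfloor w/4\rfloor$. The plan is to hide $k$ random numbers in the edge costs, so that the value of the flow selects one of exponentially many linear combinations of them.

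\paragraph{The Network.}
For $r\in\{0,\dots,2^b-1\}^k$, put $c_0=0$ and $c_i=8^i2^b+r_i$ for $i\in[k]$. Note that $c_i\ge3c_{i-1}$. The network $N_0$ is one edge $(s_0,t_0)$ of capacity $1$ and cost $0$. To form $N_i$ from $N_{i-1}$, add vertices $s_i,t_i$ and four edges of capacity $2^{i-1}$:
\begin{itemize}
\item the edges $(s_i,s_{i-1})$ and $(t_{i-1},t_i)$, of cost $0$;
\item the edges $(s_i,t_{i-1})$ and $(s_{i-1},t_i)$, of cost $c_i$.
\end{itemize}
For $0\le\lambda\le2^k$, define
$$\mu_k=\lambda,\qquad\mu_{i-1}=\min\{\mu_i,\,2^i-\mu_i\},\qquad\varphi(\lambda)=(\mu_i-\mu_{i-1})_{i=1}^k.$$
The vector $\varphi(\lambda)$ does not depend on $r$. We need two facts about it, proved in Sections~\ref{sec:cost} and~\ref{sec:rank}.

\begin{lemma}
\label{lem:cost}
For $0\le\lambda\le2^k$, the network $N_k$ has an $s_k$-$t_k$ flow of value $\lambda$. The minimum cost of such a flow is $\sum_{i=1}^k c_i\varphi_i(\lambda)$.
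\end{lemma}

\begin{lemma}
\label{lem:rank}
If $Q\subseteq\{0,\dots,2^k\}$ has at least $2^{k/2}$ elements, then the vectors $\varphi(\lambda)$ with $\lambda\in Q$ span a real vector space of dimension at least $k/10$.
\end{lemma}

\paragraph{Hard Distribution.}
Choose $r$ uniformly and insert the $4k+1$ edges of $N_k$. Let $t=t_k$, and let $s$ be a further vertex. Put $\Lambda=\lfloor2^k/k\rfloor$ and $\lambda_0=0$. There follow $k$ rounds. In round $j$, choose $\lambda_j$ independently and uniformly from
$$I_j=\{(j-1)\Lambda+1,\dots,j\Lambda\}.$$
Insert an edge $(s,s_k)$ of cost $0$ and capacity $\lambda_j-\lambda_{j-1}$, and ask a query.

The maximum flow in round $j$ has value $\lambda_j$. By Lemma~\ref{lem:cost}, the answer is $\sum_ic_i\varphi_i(\lambda_j)$. The entries of $\varphi(\lambda_j)$ are non-negative and sum to at most $2^k$, so every capacity, cost and answer is at most $2^kc_k\le2^{4k+b+1}<2^w$. There are $5k+1\le m$ edges and at most $7k$ operations.

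\paragraph{Reduction to a Static Problem.}
Assume for contradiction that $1\le\tau=o(k/\lg k)$. The whole sequence makes at most $7k\tau$ probes in expectation, so some round $j$ makes at most $7\tau$ in expectation. Call an execution \emph{good} if:
\begin{enumerate}
\item the answer in round $j$ is correct;
\item round $j$ makes at most $42\tau$ probes;
\item at most $42k\tau$ probes are made before round $j$.
\end{enumerate}
By Markov's inequality, an execution is good with probability at least $2/3-1/6-1/6=1/3$. Fix the coins and $\lambda_1,\dots,\lambda_{j-1}$ so that this still holds over the choice of $r$ and $\lambda_j$. Let $\Fam$ be the set of $r$ for which at least $\Lambda/6$ values of $\lambda_j$ give a good execution. By averaging, $|\Fam|\ge2^{kb}/6$.

For $r\in\Fam$, at most $42k\tau$ cells are written before round $j$. Store their addresses and contents in a static dictionary with linear space and a constant number of probes per lookup~\cite{FKS}. We pad it to a fixed size $S$ with $k\le S=O(k^2)$. Given $\lambda\in I_j$, we can simulate round $j$ using this dictionary, remembering any writes locally. We obtain a deterministic static data structure with $S$ cells. For each $r\in\Fam$, at least $\Lambda/6$ queries $\lambda$ return $\sum_ic_i\varphi_i(\lambda)$ within $T=O(\tau)$ probes. Call these queries good for $r$.

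\paragraph{Encoding Argument.}
Let $\Delta=\lfloor k/400\rfloor$, so that $T\le\Delta/2$. A uniform set of $\Delta$ cells contains all the probes of a given good query with probability at least
$$\binom{S-T}{\Delta-T}\Big/\binom S\Delta\ge\left(\frac\Delta{2S}\right)^T=2^{-o(k)}.$$
For each $r\in\Fam$, some set $C^*$ of $\Delta$ cells therefore contains all the probes of at least $2^{-o(k)}\Lambda/6\ge2^{k/2}$ good queries. By Lemma~\ref{lem:rank}, we can choose $\ell=\lceil k/10\rceil$ of these queries whose vectors $\varphi(\lambda)$ are linearly independent. Let $J\subseteq[k]$ be the lexicographically first set of $\ell$ coordinates on which these vectors form an invertible matrix. We encode $r$ by writing:
\begin{enumerate}
\item the addresses and contents of the cells in $C^*$, in $2\Delta w$ bits;
\item the $\ell$ chosen queries, in $\ell(k+1)$ bits;
\item the numbers $r_i$ for $i\notin J$, in $(k-\ell)b$ bits.
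\end{enumerate}

The decoder computes $J$ from part 2 and runs the chosen queries on the cells from part 1. This gives $\ell$ linear equations in $c_1,\dots,c_k$. Part 3 supplies $c_i$ for $i\notin J$, and the system in the remaining unknowns is invertible. So the decoder recovers $r$.

\paragraph{Analysis.}
For large $w$ we have $b-k-1\ge w/8-2\ge w/10$. The encoding has the fixed length
$$kb-\ell(b-k-1)+2\Delta w\le kb-\frac{kw}{100}+\frac{kw}{200}<kb-3<\lg|\Fam|.$$
It cannot then be injective on $\Fam$. This contradiction proves Theorem~\ref{thm:flow}.

\subsection{The Cost of a Flow (Proof of Lemma~\ref{lem:cost})}
\label{sec:cost}

We show by induction that $N_i$ has an $s_i$-$t_i$ flow of every value $\lambda\in[0,2^i]$, that the minimum cost $g_i(\lambda)$ is $3c_i$-Lipschitz in $\lambda$, and that for $i\ge1$,
\begin{equation}
\label{eq:rec}
g_i(\lambda)=c_i(\lambda-\mu^*)+g_{i-1}(\mu^*),\qquad\text{where }\mu^*=\min\{\lambda,2^i-\lambda\}.
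\end{equation}
The case $i=0$ holds with $g_0=0$.

Take a flow of value $\lambda$ in $N_i$. Its restriction to $N_{i-1}$ is an $s_{i-1}$-$t_{i-1}$ flow of some value $\mu\ge0$. Let $y$ and $y'$ be the flows on $(s_i,t_{i-1})$ and $(s_{i-1},t_i)$. Then $\lambda=\mu+y+y'$, so $\mu\le\lambda$. The two new edges of cost $0$ carry $\mu+y'$ and $\mu+y$. Adding their capacity constraints gives $\lambda+\mu\le2^i$. Hence $\mu\le\mu^*\le2^{i-1}$.

The cost of the flow is at least $c_i(\lambda-\mu)+g_{i-1}(\mu)$. This expression is non-increasing in $\mu$, because $c_i\ge3c_{i-1}$. So the cost is at least the right-hand side of~\eqref{eq:rec}. That cost is attained by an optimal flow of value $\mu^*$ in $N_{i-1}$ together with $y=y'=(\lambda-\mu^*)/2$, which respects all capacities.

Finally, $\lambda-\mu^*$ is $2$-Lipschitz and $\mu^*$ is $1$-Lipschitz in $\lambda$. Thus $g_i$ has Lipschitz constant at most $2c_i+3c_{i-1}\le3c_i$. Unfolding~\eqref{eq:rec} proves the lemma.

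\subsection{Many Flow Values Give High Rank (Proof of Lemma~\ref{lem:rank})}
\label{sec:rank}

For an integer $\lambda$ we have $\mu_0\in\{0,1\}$. If $\varphi_i(\lambda)=0$ then $\mu_i=\mu_{i-1}$, and otherwise $\mu_i=2^i-\mu_{i-1}$. So $\lambda$ is determined by $\mu_0$ and the set of zero coordinates of $\varphi(\lambda)$.

Let $W$ be the span in question, and view the $k$ coordinates as linear functionals on $W$. For $v\in W$, choose a maximal linearly independent set of coordinates that vanish at $v$. A coordinate vanishes at $v$ exactly when it lies in the span of this set, which has at most $\dim W$ members. The vectors of $W$ therefore have at most $\sum_{i\le\dim W}\binom ki$ different zero sets. If $\dim W<k/10$, the entropy bound for binomial coefficients gives
$$|Q|\le2\sum_{i\le k/10}\binom ki\le2\cdot2^{0.47k}<2^{k/2}$$
for large $k$. This contradicts the assumption on $Q$.

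\end{document}
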